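\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\imp}{{\rightarrow}}
\newcommand{\eqv}{{\leftrightarrow}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title{On composition-closed classes of Boolean functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Waldhauser's description of the
lattice of composition-closed equational classes of Boolean functions. Every
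nonlinear class without projections, together with the clone that it
generates, is obtained from one interpolation argument for sets of zeros.
Neither Post's classification of clones nor a Galois connection is used.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to simplify the classification, due to Waldhauser \cite{W}, of the
classes of Boolean functions that have all closure properties of a clone but
may lack the projections. We begin with the definitions and an outline of the
argument; for general background see \cite{Lau}.

A \emph{subfunction} of a Boolean function $f$ is a function of the form
\[
g(x_1,\ldots,x_n)=f(x_{\sigma(1)},\ldots,x_{\sigma(r)}),
\]
where $\sigma\colon\{1,\ldots,r\}\to\{1,\ldots,n\}$ is arbitrary. (All arities
are positive.) A class $\K$ containing all subfunctions of its members is
\emph{equational}. We call $\K$ \emph{closed} if, in addition,
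$f(g_1,\ldots,g_r)\in\K$ whenever $f\in\K$ is $r$-ary and
$g_1,\ldots,g_r\in\K$ have a common arity. The closed classes containing a
projection are the \emph{clones}, which were listed by Post \cite{Post}.

Let $\I$ be the lattice of all closed classes, and let $[\K]$ be the clone
generated by $\K$. The main result of \cite{W} describes $\I$ by determining
\[
\I(\CC)=\{\K\in\I:[\K]=\CC\}
\]
for each clone $\CC$. These sets are intervals, and two of them have continuum
cardinality. The proof in \cite{W} selects the relevant clones from the Post
lattice and then treats them in four groups, building the required functions
by formulas adapted to each group. Later work considers equational classes
that are stable under the operations of a prescribed clone. Sparks \cite{Sp}
determined when there are finitely, countably or uncountably many of them, and
Lehtonen \cite{L1,L2} described them when the clone contains a near-unanimity
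function. To apply these results to a closed class $\K$, one first has to
identify $[\K]$.

We do not start from the clone. Up to duality, a nonlinear closed class
without projections is stable under implication, which means that its zero
sets are closed under differences. Such a class is governed by the largest $k$
for which any $k$ zeros of any member have a $0$ in a common coordinate: a
member violating this condition for some $m>k$ can be used to glue $m$ zero
sets together (Proposition~\ref{prop main}). This one step handles all
nonlinear cases, and it also identifies the generated clone.

The gluing is modelled on the proof of the Baker--Pixley theorem \cite{BP};
compare \cite[Lemma~6.1]{W}. Those arguments need a near-unanimity function as
the outer function. Here an arbitrary violating member will do, and this is
why the Post lattice can be dispensed with. The notation, the operators $Z_k$,
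the functions $w_k$ and the elementary facts of Section~\ref{sect prelim} come
from \cite{W}. We prove all that we use, and we credit other borrowed ideas
where they occur.

Section~\ref{sect prelim} sets up the notation, and Section~\ref{sect zero}
contains the interpolation argument. In Section~\ref{sect class} we deduce the
classification (Theorem~\ref{thm class} and Corollary~\ref{cor interval}), and
in Section~\ref{sect size} the results on cardinalities
(Theorem~\ref{thm size}). Section~\ref{sect concl} matches these statements
with those of \cite{W}.

\section{Preliminaries\label{sect prelim}}

\subsection{Function classes}

We write $\Omega$ for the class of all Boolean functions, $L$ for the clone of
linear functions (polynomials of degree at most one modulo $2$), and $\R$ for
the class of \emph{reflexive} functions, defined by $f(\lnot\ba)=f(\ba)$. For
any class $\K$ let
\[
\K_{ab}=\{f\in\K:f(\mathbf{0})=a,\ f(\mathbf{1})=b\},\qquad
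\K_{=}=\K_{00}\cup\K_{11};
\]
an asterisk in place of $a$ or $b$ leaves that value free. In expressions such
as $\{0,\id\}$ or $\{\imp\}$, each function stands for all of its
subfunctions. The least closed class containing $f$ is $\lfloor f\rfloor$. The
\emph{dual} of $f$ is $\lnot f(\lnot x_1,\ldots,\lnot x_n)$; dualization is an
automorphism of $\I$ that maps clones to clones.

Let $\mathcal{A}\circ\K$ be the set of all compositions $f(g_1,\ldots,g_r)$
with $f\in\mathcal{A}$ and $g_1,\ldots,g_r\in\K$. The equational classes
$\Omega_=$ and $\R$ are closed, because
$\Omega\circ\Omega_=\subseteq\Omega_=$ and $\Omega\circ\R\subseteq\R$. If $\K$
is closed, then the functions that return a member of $\K$ whenever members of
$\K$ are substituted into them form a clone containing $\K$. Therefore
\begin{equation}\label{eq CK}
[\K]\circ\K\subseteq\K\quad\text{for every closed class }\K.
\end{equation}

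\subsection{Zeros and rank}

For $0\le k\le\infty$, we put $f\in Z_k\K$ if, on each set of at most $k$
zeros of $f$, some member of $\K$ of the same arity as $f$ vanishes. It is
immediate that $Z_k$ is a closure operator and that $Z_k\Omega_{11}=\Omega_{11}$
for $k\ge1$. If $\K$ is equational, then so is $Z_k\K$: at most $k$ zeros of a
subfunction of $f\in Z_k\K$ give at most $k$ zeros of $f$, some $g\in\K$
vanishes on the latter, and the corresponding subfunction of $g$ vanishes on
the former.

Define
\[
W^k=Z_k\{\id\},\qquad \B^k=Z_k\{\imp\},
\]
and let $U^k$ be the dual of $W^k$. Thus $f\in W^k$ iff every matrix whose
rows are at most $k$ zeros of $f$ has an all-$0$ column, and $f\in\B^k$ iff
every such matrix has both an all-$0$ and an all-$1$ column. We have
\[
\Omega=W^0\supseteq\Omega_{\ast1}=W^1\supseteq W^2\supseteq\cdots
\supseteq W^\infty=\bigcap_{k<\infty}W^k .
\]

If $f\in W^k$ and $H$ is a set of at most $k$ zeros of $f(g_1,\ldots,g_r)$,
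then $(g_1,\ldots,g_r)$ maps $H$ to at most $k$ zeros of $f$, so some $g_j$
vanishes on $H$. Hence
\begin{equation}\label{eq WK}
W^k\circ\K\subseteq Z_k\K\quad\text{for every class }\K.
\end{equation}
In particular, $W^k$ is a clone. The \emph{rank} of a class is the largest
$k\le\infty$ such that $W^k$ contains it. Since each $W^k$ is a clone, $\K$
and $[\K]$ have the same rank.

For $2\le k<\infty$, let $w_k$ be the $(k+2)$-ary function whose zeros are the
$k+1$ tuples $(1,\mathbf{e})$, where $\mathbf{e}$ has exactly one entry $1$.
Let $w_\infty=\imp$. Then $w_k\in\B^k$, and $w_k\notin W^{k+1}$ for finite
$k$. Also, $\imp$ is a subfunction of $w_k$, since
$w_k(x,x,y,\ldots,y)=x\to y$ for finite $k$.

\section{Closed classes vs.\ zero sets\label{sect zero}}

In this section $\K$ is a closed class of rank $k$ with $\imp\in[\K]$; it may
be a clone. Being nonempty and equational, $\K$ has members of every arity.
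Fix an arity $n$. By a \emph{zero set} we mean a set $g^{-1}(0)$ with $g\in\K$
of arity $n$. Call two tuples in $\{0,1\}^n$ equivalent if no $n$-ary member
of $\K$ distinguishes them, and call the equivalence classes \emph{blocks}.
Every zero set is a union of blocks. The following partial converse is a
familiar property of implication algebras (cf.~\cite{Abb}).

\begin{lemma}\label{lemma blocks}
Every union of blocks contained in a zero set is a zero set.
\end{lemma}

\begin{proof}
If $g,h\in\K$ are $n$-ary, then $g\to h$ is in $\K$ by \eqref{eq CK}, and its
set of zeros is $h^{-1}(0)\setminus g^{-1}(0)$. So zero sets are closed under
differences, and hence under intersections.

Let $X$ be a block inside a zero set $A$, and let $A_X$ be the least zero set
containing $X$. For any zero set $B$, we have $X\subseteq B$ or
$X\subseteq A\setminus B$, and accordingly $A_X\subseteq B$ or
$A_X\subseteq A\setminus B$. Thus all $n$-ary members of $\K$ are constant on
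$A_X$, and $X=A_X$ is a zero set. Taking differences, we can now remove from
$A$ any blocks we wish.
\end{proof}

\begin{proposition}\label{prop main}
An $n$-ary function belongs to $\K$ iff it belongs to $Z_k\K$ and is constant
on each block.
\end{proposition}

\begin{proof}
Necessity is clear. Suppose that $f\in Z_k\K$ is constant on each block, but
$f\notin\K$. Then $f^{-1}(0)$ is a union of blocks that is not a zero set. Let
$H\subseteq f^{-1}(0)$ be minimal with this property, and let $X_1,\ldots,X_m$
be the distinct blocks in $H$. We find a member of $\K$ vanishing on $H$,
which contradicts Lemma~\ref{lemma blocks}.

If $m\le k$, pick a point in each $X_i$. As $f\in Z_k\K$, some member of $\K$
vanishes at these points, and hence on all of $H$.

If $m>k$, then $\K\nsubseteq W^m$. So there are $h\in\K$, say of arity $r$,
and an $m\times r$ matrix $(b_{ij})$ with no all-$0$ column whose rows are
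(not necessarily distinct) zeros of $h$. For each $j$, the union of the blocks
$X_i$ with $b_{ij}=0$ is a proper subset of $H$, so by minimality it equals
$g_j^{-1}(0)$ for some $n$-ary $g_j\in\K$. On $X_i$, the value of
$(g_1,\ldots,g_r)$ is the $i$th row of the matrix. Therefore
$h(g_1,\ldots,g_r)\in\K$ vanishes on $H$.
\end{proof}

\begin{corollary}\label{cor clone}
If $\K$ is a closed class of rank $k$ with $\imp\in[\K]$, then $[\K]=W^k$.
\end{corollary}

\begin{proof}
The clone $[\K]$ has rank $k$, and its blocks are singletons. Applying the
proposition to it, we get
$[\K]=Z_k[\K]\supseteq Z_k\{\id\}=W^k\supseteq[\K]$.
\end{proof}

\section{Closed classes corresponding to a given clone\label{sect class}}

We first show that Section~\ref{sect zero} applies, up to duality, to every
nonlinear closed class without projections. The use of unary and binary
subfunctions follows \cite{W}, and the last step is the classical treatment of
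nonlinear functions in the proof of Post's completeness criterion.

\begin{lemma}\label{lemma cases}
Let $\K$ be a closed class without projections. Then $\K\subseteq\Omega_=$,
and $\K$ or its dual satisfies one of the following:
\begin{enumerate}
\item[(a)] $\K$ is one of $\emptyset$, $\{0\}$, $\{0,1\}$, $L_{00}$, $L_=$;
\item[(b)] $\imp\in\K$;
\item[(c)] $\eqv\in\K\subseteq\R$ and $\imp\in[\K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\K$, the subfunction $f(x,\ldots,x)$ is not $x$, and it is not
$\lnot x$ because $\lnot\lnot x=x$. So it is constant, and
$\K\subseteq\Omega_=$. Classes of constants fall under (a), so assume that
$\K$ has a nonconstant member.

Given $f\in\K$ and a tuple $\ba$ with $f(\ba)\neq f(\mathbf{0})$, substitute
$x$ for the variables with $a_i=1$ and $y$ for the others. The resulting
$g\in\K$ satisfies
\[
g(0,0)=g(1,1)=f(\mathbf{0}),\qquad g(1,0)=f(\ba),\qquad g(0,1)=f(\lnot\ba).
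\]
If $\K\nsubseteq\R$, we can choose $f$ and $\ba$ with
$f(\lnot\ba)=f(\mathbf{0})$. Then $g$ is $x\to y$ or the dual of $y\to x$,
which gives (b). If $\K\subseteq\R$, then $g$ is $x+y$ or its dual
$x\leftrightarrow y$, and we may assume that $x+y\in\K$.

Now $\K$ contains all sums of functions $x_i+x_j$, that is, all of $L_{00}$.
If $\K$ meets $L_{11}$, then it contains the constant $1$, and so it contains
$L_{00}+1=L_{11}$. Thus $\K\subseteq L$ gives (a).

Otherwise, write a nonlinear $f\in\K$ as a multilinear polynomial modulo $2$,
and take a shortest one among its monomials of degree at least two. Substitute
$x$ for one variable of this monomial, $y$ for its other variables, and
$0=x+x$ for all remaining variables of $f$. We get
$xy+\alpha x+\beta y+\gamma\in[\K]$, where the constant
$\gamma=f(x,\ldots,x)$ is in $\K$. Adding $\gamma$ and, as needed, $x$ and
$y$, we obtain $xy+y\in[\K]$. This is the dual of $x\to y$, so the dual of
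$\K$ satisfies (c).
\end{proof}

\begin{theorem}\label{thm class}
Let $\CC$ be a clone of Boolean functions.
\begin{enumerate}
\item If $\CC$ is one of $\{\id\}$, $\{0,\id\}$, $\{1,\id\}$, $\{0,1,\id\}$,
$L_{0\ast}$, $L_{\ast1}$, $L$, then $\I(\CC)=\{\CC,\CC_=\}$.
\item If $\CC$ is one of $\Omega_{0\ast}$, $\Omega_{\ast1}$, $\Omega$, then
$\I(\CC)=\{\CC,\CC_=,\CC\cap\R\}$.
\item For $2\le k\le\infty$, the members of $\I(W^k)$ are the equational
classes $\K$ with
\[
\imp\in\K\subseteq W^k\quad\text{and}\quad Z_k\K=\K,
\]
and the members of $\I(U^k)$ are their duals.
\item For every other clone, $\I(\CC)=\{\CC\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statement is invariant under duality. The only clone in $\I(\CC)$ is
$\CC$, and it is listed in each case. So let $\K$ be a closed class without
projections satisfying (a), (b) or (c); we show that it is listed under the
clone $[\K]$.

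The classes in (a) are closed and generate $\{\id\}$, $\{0,\id\}$,
$\{0,1,\id\}$, $L_{0\ast}$ and $L$, respectively. Together with their duals,
they are exactly the classes $\CC_=$ in (1).

In cases (b) and (c), let $k$ be the rank of $\K$, so that $[\K]=W^k$ by
Corollary~\ref{cor clone}. The values $a_i\to a_j$ determine a tuple $\ba$,
except that they do not distinguish $\mathbf{0}$ from $\mathbf{1}$: in a
nonconstant tuple, each coordinate occurs in a pair with $a_i=1$ and $a_j=0$.
The values $a_i\leftrightarrow a_j$ determine $\ba$ up to negation. Hence the
blocks are $\{\mathbf{0},\mathbf{1}\}$ and singletons in case (b), and the
pairs $\{\ba,\lnot\ba\}$ in case (c). Proposition~\ref{prop main} now reads
\[
\K=Z_k\K\cap\E,\quad\text{where $\E=\Omega_=$ in case (b) and $\E=\R$ in
case (c).}
\]
Note that $k\ge1$ implies $\K\subseteq\Omega_{11}$, and therefore
$Z_k\K\subseteq\Omega_{11}$.
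\begin{itemize}
\item If $k=0$, then $Z_k\K=\Omega$. So $\K=\E$ and $[\K]=\Omega$, as in (2).
\item If $k=1$, then $Z_k\K=\Omega_{11}$, since each nonconstant tuple is a
zero of some $x_i\to x_j$ and of some $x_i\leftrightarrow x_j$. So
$\K=\E_{11}$ and $[\K]=\Omega_{\ast1}$, as in (2).
\item If $k\ge2$, then we are in case (b), since $\eqv\notin W^2$. So
$Z_k\K\subseteq\E$ and $\K=Z_k\K$, as in (3).
\end{itemize}

It remains to see that the classes in (2) and (3) belong to the stated sets
$\I(\CC)$. The closed classes $\R_{11}$, $\Omega_{11}$ have rank $1$, and
$\R$, $\Omega_=$ have rank $0$. All four contain $1$ and
$(x\leftrightarrow y)\vee(y\leftrightarrow z)$, which becomes $x\to y$ for
$z=1$. A class $\K$ as in (3) is closed by \eqref{eq WK}, contains $\imp$, and
has rank $k$ because $w_k\in Z_k\{\imp\}\subseteq\K$. In each case
Corollary~\ref{cor clone} gives the stated clone.
\end{proof}

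\begin{corollary}\label{cor interval}
Each $\I(\CC)$ is an interval of $\I$ with top $\CC$, and $\CC_=$ is its
unique coatom unless $\I(\CC)=\{\CC\}$. For $2\le k\le\infty$, the bottom of
$\I(W^k)$ is $\B^k=\lfloor w_k\rfloor$, and the condition $\imp\in\K$ in
Theorem~\ref{thm class}(3) may be replaced by $w_k\in\K$.
\end{corollary}

\begin{proof}
The least class satisfying (3) is $Z_k\{\imp\}=\B^k$. So every $\I(\CC)$ has a
least element, and it is clearly convex with top $\CC$. Its other members lie
in the closed class $\CC_=\subsetneq\CC$ by Lemma~\ref{lemma cases}. The class
$\lfloor w_k\rfloor\subseteq\B^k$ contains $\imp$ and has rank $k$, so it
belongs to $\I(W^k)$ by Corollary~\ref{cor clone} and equals $\B^k$. The last
claim holds because $w_k\in Z_k\{\imp\}$ and $\imp$ is a subfunction of $w_k$.
\end{proof}

\section{The number of closed classes corresponding to $W^k$\label{sect size}}

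For $n\ge2$, let $f_n(x_0,x_1,\ldots,x_n)$ be the function whose zeros are
$\bb_1,\ldots,\bb_n$, where $\bb_i$ has $0$ in positions $0$ and $i$, and $1$
elsewhere. Clearly $f_n\in W^\infty\cap\Omega_{11}$. These functions are used
in \cite[Theorem~6.5]{W} to separate the members of a chain. A count like the
one that Sparks \cite{Sp} applies to unit vectors shows that they are in fact
independent, so the construction from odd cycles in \cite[Theorem~5.6]{W} is
not needed.

\begin{lemma}\label{lemma indep}
Let $m,n\ge2$. No subfunction of $\imp$ vanishes on $f_n^{-1}(0)$, and a
subfunction of $f_m$ can do so only if $m=n$.
\end{lemma}

\begin{proof}
The first claim holds because no coordinate is $1$ in all of
$\bb_1,\ldots,\bb_n$. Suppose that $f_m(x_{\sigma(0)},\ldots,x_{\sigma(m)})$
vanishes at these tuples. Then for each $i\in\{1,\ldots,n\}$ there is exactly
one $j\in\{1,\ldots,m\}$ with $\sigma(j)\in\{0,i\}$. If some $j\ge1$ had
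$\sigma(j)=0$, then it would be this unique index for every $i$, leaving no
possible value of $\sigma$ at the other $m-1\ge1$ indices. So $\sigma$ maps
$\{1,\ldots,m\}$ bijectively onto $\{1,\ldots,n\}$.
\end{proof}

\begin{theorem}\label{thm size}
For $2\le k<\infty$, the interval $\I(W^k)$ is finite, and
$|\I(W^k)|\ge2^{k-1}+1\ge k+1$. Both $\I(W^\infty)$ and $\I$ have continuum
cardinality.
\end{theorem}

\begin{proof}
Let $2\le k\le\infty$, and let $N$ be the set of integers $n$ with
$2\le n\le k$. For $S\subseteq N$, let $\K_S$ be the $Z_k$-closure of the
class of all subfunctions of $\imp$ and of the $f_m$ with $m\in S$. Then
$\K_S\subseteq W^k\cap\Omega_{11}$, so $\K_S\in\I(W^k)\setminus\{W^k\}$ by
Theorem~\ref{thm class}. For $n\in N$ the function $f_n$ has at most $k$
zeros, so Lemma~\ref{lemma indep} shows that $f_n\in\K_S$ iff $n\in S$. Thus
$S\mapsto\K_S$ is an order embedding of the power set of $N$, which gives the
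lower bounds. Since $\Omega$ is countable, $\I$ has at most continuum many
elements.

Now let $k$ be finite. As in \cite{Sp,W}, finiteness comes from merging equal
columns. It suffices to show that $\K\subseteq\K'$ whenever
$\K,\K'\in\I(W^k)$ have the same $2^k$-ary members. Let $f\in\K$ be $n$-ary,
and let $H$ be a matrix whose rows are at most $k$ zeros of $f$. Let $\rho(j)$
be the first index of a column of $H$ equal to the $j$th column. Then
\[
g(x_1,\ldots,x_n)=f(x_{\rho(1)},\ldots,x_{\rho(n)})
\]
belongs to $\K$ and vanishes on the rows of $H$. As $\rho$ takes at most $2^k$
values, $g$ and a suitable $2^k$-ary function are subfunctions of each other,
so $g\in\K'$. Hence $f\in Z_k\K'=\K'$.
\end{proof}

\section{Concluding remarks\label{sect concl}}

The description of $\I$ in \cite{W} is spread over several statements.
Our Theorem~\ref{thm class} and Corollary~\ref{cor interval} contain
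Theorems~3.9, 4.3, 4.4, 5.5 and~6.4, Corollary~3.10 and Propositions~5.4
and~6.3 of that paper. To translate, note that $Z_\infty\K=\K$ says that $\K$
is upward closed in the pointwise order, and that the relational constraints
given there for $\B^k$ express our condition on all-$0$ and all-$1$ columns.
Theorem~\ref{thm size} contains Theorems~5.6 and~6.5 of \cite{W}, and raises
the lower bound in the latter from $k+1$ to $2^{k-1}+1$. Post's theorem is
needed only to list the clones themselves, as it is in \cite{W}.

Closed classes are called idempotents in \cite{W}, because they satisfy
$\K\circ\K=\K$. This also follows from Lemma~\ref{lemma cases}. It is trivial
for clones and for classes of constants. Any other closed class contains, up
to duality, the constant $1$ and one of $\imp$, $\eqv$, and every function $g$
equals both $1\to g$ and $1\leftrightarrow g$.

\end{document}
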